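\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcounter{mycount}
\newenvironment{romlist}{\begin{list}{\rm(\roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\si{\sigma}
\newcommand\eps{\epsilon}
\newcommand\de{\delta}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\siF{\si^{\rm F}}
\newcommand\siB{\si^{\rm B}}
\newcommand\siFB{\si^{\rm FB}}
\newcommand\cT{{\mathcal T}}
\newcommand\cE{{\mathcal E}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\df[1]{{\bf#1}}

\begin{document}
\title[The proportion of extendable walks]
{The proportion of extendable\\ self-avoiding walks}
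\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite self-avoiding walk is \emph{doubly extendable} when some doubly
infinite self-avoiding walk contains it. Grimmett, Holroyd and Peres showed
that, on a quasi-transitive graph, these walks have the same exponential
growth rate as all self-avoiding walks, and asked whether the two counts
differ only by a bounded factor. We prove that this is so on $\ZZ^d$ for
every $d\ge3$. For $d=3,4$ the best previous bound on the factor was
$\exp(o(\sqrt n))$ for walks of length $n$. The main step is to show that a
uniform walk, whatever its length, separates the cube of radius $L$ about its
starting point from infinity with probability at most $\exp(-cL^{d-1})$. We
also give a transitive directed graph for which the answer is negative. The
case of the square lattice remains open.
\end{abstract}

\keywords{self-avoiding walk, extendable walk, trapping, self-avoiding
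polygon, hypercubic lattice, Peierls argument}
\subjclass[2020]{05C30, 82B41, 60K35}

\maketitle

\section{Introduction}\label{sec:intro}

Consider an infinite, locally finite, strongly connected, transitive directed
graph $G$, an undirected edge being read as two opposite directed edges. Write
$\si_n$ for the number of $n$-step self-avoiding walks (SAWs) from a fixed
vertex. By a theorem of Hammersley \cite{Ham}, $\si_n^{1/n}$ converges to a
limit $\mu$, the \df{connective constant}.

A finite SAW may be trapped at either end. It is \df{forward extendable} if
some infinite SAW begins with it, \df{backward extendable} if some SAW
arriving from infinity finishes with it, and \df{doubly extendable} if some
doubly infinite SAW contains it. The corresponding counts are $\siF_n$,
$\siB_n$, $\siFB_n$, and $\si_n^\bullet$ stands for any one of these.
Grimmett, Holroyd and Peres \cite{GHP} proved that
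$(\si_n^\bullet)^{1/n}\to\mu$, in other words that
\begin{equation}\label{ghp}
\si_n^\bullet/\si_n=e^{-o(n)}.
\end{equation}
(Their theorem also covers quasi-transitive graphs.) They asked whether the
ratio in \eqref{ghp} is always bounded away from zero. Our aim is to show that
it is on hypercubic lattices of dimension at least three, but not in general.

\begin{theorem}\label{main}\mbox{}
\begin{romlist}
\item Let $G=\ZZ^d$ with $d\ge3$. There exists $c=c(d)>0$ such that
$$
c\,\si_n\le\siFB_n\le\siF_n=\siB_n\le\si_n,\qquad n\ge0.
$$
\item There is an infinite, locally finite, strongly connected, transitive
directed graph on which $\siF_n$, $\siB_n$ and $\siFB_n$ are all
$O(\si_n/n)$.
\end{romlist}
\end{theorem}

Part (i) is optimal up to the value of $c$. Indeed the ratios do not tend to
$1$, since a positive proportion of SAWs are trapped by their last few steps,
by a theorem of Madras \cite{Mad}. Part (ii) comes from a simple example.

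We deduce part (i) from the next estimate. Let $\PP_n$ be the uniform measure
on $n$-step SAWs $w=(w_0,\dots,w_n)$ from the origin of $\ZZ^d$, and let
$\NN=\{0,1,\dots\}$. Distances are in the supremum norm unless stated
otherwise.

\begin{theorem}\label{escape}
Let $d\ge3$ and $a\in\NN$. There exist $c>0$ and $L_0$ such that the following
holds for all $L\ge L_0$ and all $n\ge1$. With $\PP_n$-probability at least
$1-\exp(-cL^{d-1})$, there is an infinite SAW in $\NN^d$ that starts in
$[0,L]^d$ and remains at distance greater than $a$ from $w$.
\end{theorem}

As observed in \cite{GHP}, one has $\si_n^\bullet\ge\mu^n$, so that any upper
bound for $\si_n/\mu^n$ yields a lower bound for $\si_n^\bullet/\si_n$. The
question therefore has a positive answer when $\si_n=O(\mu^n)$. This is known
for $\ZZ^d$ with $d\ge5$ by work of Hara and Slade \cite{HS}, and for
undirected transitive graphs that are non-unimodular \cite{Hut19} or have
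infinitely many ends \cite{LLP}. For $d=3,4$, however, $\si_n/\mu^n$ is
believed to diverge. In these dimensions the same reasoning gives
$\si_n^\bullet/\si_n\ge\exp(-o(\sqrt n))$, through Hutchcroft's refinement
\cite{Hut18} of the Hammersley--Welsh bound \cite{HW}; an explicit version
appears in \cite{APPP}. We know of no better earlier bound. Our proof compares
the two counts directly, without improving the estimates for either.

We have not been able to treat $\ZZ^2$, which was singled out in \cite{GHP}.
There the simulations of Chan and Rechnitzer \cite{CR} indicate a positive
limiting ratio, and a recent preprint of Lu \cite{Lu}, improving on
\cite{DGHM20}, gives the lower bound $\exp(-o(n^{1/3}))$.

The idea behind Theorem~\ref{escape} is that a walk that forms a separating
surface can be split into two families of loops that touch in many places, and
that touching without intersecting is costly. After fixing terminology in
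Section~\ref{sec:def}, we show in Section~\ref{sec:surgery} how to reconnect
paths locally, however densely they are packed. This removes the dependence on
$n$. The cost of touching is estimated in Section~\ref{sec:graze}, and is
turned into a Peierls bound for certain `bad' boxes in Section~\ref{sec:bad}.
In Section~\ref{sec:walls} we prove that a separating surface produces many
bad boxes, and obtain Theorem~\ref{escape}. Theorem~\ref{main} is proved in
Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:def}

Here we collect notation and the published results that we need. Except in the
proof of Theorem~\ref{main}(ii), we work on $\ZZ^d$ with $d\ge3$. The letters
$c,C$ denote positive constants that may change from line to line. Unless
indicated otherwise they depend only on $d$ and, from Section~\ref{sec:graze}
onwards, on a parameter $b$. They never depend on $n$.

Let $B_R=[-R,R]^d\cap\ZZ^d$ and $\partial B_R=B_R\setminus B_{R-1}$, and put
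$A^s=A+B_s$ for a set $A$ of vertices. The unit vectors are $e_1,\dots,e_d$. A
\df{subgraph} is a finite set $F$ of edges, and its vertices are the endpoints
of those edges. Its \df{weight} is $\mu^{-|F|}$, and the weight of a family of
subgraphs is the sum of their weights. A \df{polygon} is a cycle. A \df{path
system} is a union of vertex-disjoint paths, and its \df{ends} are its
vertices of degree one. Two subgraphs \df{agree off} $A$ if every edge of
their symmetric difference has both endpoints in $A$.

Two counting facts will be used without comment. At most $2^{d|A|}$ subgraphs
agree with a given one off $A$, and their sizes differ from its size by at
most $d|A|$. Also, for a finite set $X$, at most $2^{|X|+2dg}$ vertex sets of
size at most $g$ have the property that each of their components meets $X$.
(Explore such a set outwards from $X$, one vertex at a time.)

A \df{bridge} of \df{span} $h\ge1$ is a SAW from $0$ whose later vertices lie
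in $\{0<x_1\le h\}$ and whose last vertex lies in $\{x_1=h\}$. Let $p_n$ be
the number of polygons with $n$ edges, up to translation.

\begin{theorem}\label{known}\mbox{}
\begin{romlist}
\item {\rm(\cite{HW}, \cite[Chap.~3]{MS})} We have
$\mu^n\le\si_n\le\mu^ne^{C\sqrt n}$ for all $n$, and
$p_n\ge\mu^ne^{-C\sqrt n}$ for even $n\ge4$. The family of all bridges has
infinite weight.
\item {\rm(Duminil-Copin, Hammond \cite{DH})} For each $v>0$ there is $\eps>0$
such that $\PP_n(\|w_n\|\ge vn)\le e^{-\eps n}$ for all large $n$.
\item {\rm(Duminil-Copin, Glazman, Hammond, Manolescu \cite{DGHM16})} We have
$\sup_x\PP_n(w_n=x)\to0$ as $n\to\infty$.
\end{romlist}
\end{theorem}

By part (i), for $R\ge1$,
\begin{equation}\label{allpoly}
\text{the polygons in $B_R$ have weight at most $\exp(CR^{d/2})$.}
\end{equation}
Such factors will be harmless, because $d/2<d-1$. We also need the following
consequence of the standard method of attaching a polygon to a walk.

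\begin{lemma}\label{ratio}
For all $m,n\ge0$ we have $\si_m\le\si_n\,\mu^{m-n}e^{C\sqrt{|m-n|}}$.
\end{lemma}

\begin{proof}
For $m\ge n$, use $\si_m\le\si_n\si_{m-n}$ and Theorem~\ref{known}(i). For
$m<n$, since $\si_{j+1}\le2d\si_j$, it is enough to prove that
$\si_{m+k}\ge\si_mp_k/d$ for even $k\ge4$.

Let $w$ be an $m$-step SAW, and let $h$ be the largest first coordinate of its
vertices. Suppose that $w$ has an edge in $\{x_1=h\}$, and fix such an edge
$e$. By symmetry, at least $p_k/d$ of the $p_k$ polygons have a translate in
$\{x_1>h\}$ containing $e+e_1$. Join such a translate to $w$ by replacing $e$
and $e+e_1$ with the other two sides of their unit square. If there is no such
edge, then $w$ has an endpoint $x$ with $x_1=h$. In this case translate any
polygon into $\{x_1>h\}$ so that it contains $x+e_1$, and continue $w$ through
$x+e_1$ and around the polygon, omitting the last edge. Either way we obtain
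an $(m+k)$-step SAW with exactly $k$ vertices in $\{x_1>h\}$. This property
locates the hyperplane, so $w$ and the polygon can be recovered up to
translation.
\end{proof}

\section{Surgery}\label{sec:surgery}

We shall move the ends of a path system by pushing them from one
$\ell^1$-sphere to the next smaller one. The smaller sphere has fewer
vertices, and the next lemma says that the excess may be spread thinly. Let
$\Sigma_k=\{x\in\ZZ^d:\|x\|_1=k\}$.

\begin{lemma}\label{hall}
There exist $k\ge2$ and $\Theta\subseteq\Sigma_k$ with the following
properties. Each vertex of $\Theta$ has at least two neighbours in
$\Sigma_{k-1}$, no two vertices of $\Theta$ have a common neighbour, and there
is a matching of $\Sigma_k\setminus\Theta$ into $\Sigma_{k-1}$ by edges of
$\ZZ^d$.
\end{lemma}

\begin{proof}
Fix a prime $q>2d$, let $k$ be large, and put $\phi(x)=\sum_jjx_j$ modulo $q$.
Distinct vertices with a common neighbour have different values of $\phi$. Let
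$\Theta$ consist of those $x\in\Sigma_k$ that satisfy $\phi(x)=0$ and have at
least two non-zero coordinates. It remains to verify Hall's condition. Let
$A\subseteq\Sigma_k\setminus\Theta$, and let $N$ be its set of neighbours in
$\Sigma_{k-1}$.

Put $h_i(x)=\max\{|x_i|-q,0\}$ and $h(x)=\sum_ih_i(x)\ge\|x\|_1-dq$. Give the
pair $(u,i)$ mass $h_i(u)/h(u)$, for $u\in N$ and $1\le i\le d$. The total
mass is $|N|$. When $x_i\ne0$, let $\rho_ix$ be obtained from $x$ by moving
its $i$th coordinate one step towards $0$. The pairs
\begin{equation}\label{pairs}
(\rho_ix,i),\qquad x\in A,\ |x_i|>q,
\end{equation}
are distinct. If $x$ has $s$ coordinates exceeding $q$ in absolute value, then
$s\ge1$, and its pairs have total mass $(h(x)-s)/(h(x)-1)$. This equals $1$ if
$s=1$, and is always at least $1-d/(k-dq-1)$.

Let $A'$ be the set of $x\in A$ with $s\ge2$. For $x\in A'$, choose $i$
maximising $|x_i|$, and $j\ne i$ with $|x_j|>q$. Let $x(t)$ be obtained by
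increasing $|x_i|$ and decreasing $|x_j|$ by $t$. The residues $\phi(x(t))$,
$0\le t<q$, form a non-constant arithmetic progression, so one of these $x(t)$
lies in $\Theta$. Take the least $t$ with $x(t)\notin A$, so that $1\le t<q$.
Then $u=\rho_ix(t)=\rho_jx(t-1)$ lies in $N$. The pair $(u,i)$ is not listed
in \eqref{pairs}, it has mass at least $1/d$, and together with $j$ and $t$ it
determines $x$. Hence
$$
|N|\ge|A|+|A'|\Bigl(\frac1{d^2q}-\frac d{k-dq-1}\Bigr)\ge|A|
$$
when $k$ is large.
\end{proof}

\begin{lemma}\label{join}
There exists $K=K(d)\ge1$ with the following property. Let $\Ga$ be a finite
connected set of vertices, let $y\in\Ga$, and let $F$ be a path system.
\begin{romlist}
\item If all ends of $F$ lie in $\Ga$, then some polygon through $y$ agrees
with $F$ off $\Ga^K$.
\item If at most one end of $F$ lies outside $\Ga$, then some path with an end
at $y$ agrees with $F$ off $\Ga^K$.
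\end{romlist}
This remains true if $\ZZ^d$ is altered by duplicating vertices outside
$\Ga^K$, or by adding an edge between two such vertices.
\end{lemma}

\begin{proof}
Take $k$ and $\Theta$ from Lemma~\ref{hall}. To \df{sweep} a path system at a
vertex $u$, first delete all edges with both endpoints in the ball
$\{x:\|x-u\|_1\le k\}$. The system now meets this ball only in $u+\Sigma_k$.
Extend each end in $u+(\Sigma_k\setminus\Theta)$ by its matching edge. Then
treat the ends in $u+\Theta$ one at a time. Such an end $v$ has two neighbours
in $u+\Sigma_{k-1}$, each of current degree at most one. At most one of them
lies on the same path as $v$, and we join $v$ to one that does not. The result
is a path system, each of whose ends is either within $\ell^1$-distance $k-1$
of $u$, or is an old end outside the ball.

Suppose that we sweep at the successive vertices of a walk. The ends created
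by one sweep lie in the ball of the next. Therefore, when we finish, every end
is within $\ell^1$-distance $k-1$ of the last vertex of the walk, or is an
original end not lying on the walk.

We may assume that $y=0$. Let $M$ be large in terms of $k$ and $d$, and delete
from $F$ all edges with both endpoints in $B_M$. Sweep along a walk in the
connected set $(\Ga\setminus B_M)\cup\partial B_M$ that visits all of this set
and finishes at $-Me_1$. The system now avoids the cube $B=B_{M-k-1}$. With at
most one exception, and none in case (i), its ends lie in the cone
$$
V=\Bigl\{x:\sum_{i\ge2}|x_i|\le x_1+M+k\le2k+1\Bigr\}.
$$
Regard $e_1$ as pointing upwards. The top layer of $V$ lies in the bottom face
of $B$, and so is vacant. Delete all edges with both endpoints in $V$. A
vertex of the system that remains in $V$ has a neighbour outside $V$, and is
therefore the lowest vertex of $V$ on its vertical line. We may thus extend
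every end in $V$ vertically to the top layer. These ends, at most $|V|$ in
number, are then the only vertices of the system in $B$.

Add the edge $\{0,e_1\}$ as a further path. We claim that any disjoint pairs
of the ends in $B$ can be joined by disjoint paths in $B$. List the ends in
the bottom face in non-increasing order of second coordinate, and extend the
$j$th of them upwards by $j$ steps. All ends in $B$ now have different
heights, and each can travel unobstructed in direction $e_2$ as far as
$\{x_2=2k+2\}$. Moving within this hyperplane at its own height, it can then
step onto any vertical line of $B\cap\{x_2=2k+3\}$. Since $d\ge3$ and $M$ is
large, there are enough such lines to give one to each pair. This proves the
claim.

Now link the paths end to end. In case (i) we do so cyclically. In case (ii)
we start at $0$, and finish at the exceptional end if there is one. With
$K=M+k+1$, all changes took place in $\Ga^{K-1}$, and we used no property of
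the graph outside $\Ga^K$.
\end{proof}

\begin{lemma}\label{resolve}
Let $\omega$ be a closed walk of positive length, and let $\Ga$ be a non-empty
set of its vertices that includes all those visited more than once. Then some
polygon agrees with the edge set of $\omega$ off $\Ga^{2K}$.
\end{lemma}

\begin{proof}
Let $\Ga_1$ be a component of $\Ga^K$. If $x\in\Ga\cap\Ga_1^K$ then $x+B_K$
meets $\Ga_1$, and so is contained in it. Delete the steps of $\omega$ with
both endpoints in $\Ga_1$. What remains is a family of walks that start and
finish in $\Ga_1$, and that together visit no vertex of $\Ga_1^K$ twice.
Regard different visits to a vertex outside $\Ga_1^K$ as different vertices,
apply Lemma~\ref{join}(i), and identify the duplicates again. We obtain a
closed walk with no repeated vertex in $\Ga_1^K$, whose steps are unchanged
except within this set. Repeat for the other components.
\end{proof}

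The next lemma bounds local probabilities under $\PP_n$ uniformly in $n$.

\begin{lemma}\label{local}
Let $\xi$ be a path system in $B_R$ whose ends lie in a finite connected set
$\Ga$ containing $0$. For every $n\ge1$,
$$
\PP_n(\xi\subseteq w)\le\mu^{-|\xi|}\exp\bigl(C|\Ga|+CR^{d/2}\bigr).
$$
\end{lemma}

\begin{proof}
If $\xi\subseteq w$, the ends of $w\setminus\xi$ lie in $\Ga\cup\{w_n\}$. By
Lemma~\ref{join}(ii), some SAW from $0$ agrees with $w\setminus\xi$ off
$\Ga^K$. Its length $m$ is within $C|\Ga|$ of $n-|\xi|$, and it arises from at
most $e^{C|\Ga|}$ walks $w$. The probability is therefore at most
$e^{C|\Ga|}\sum_m\si_m/\si_n$, the sum being over such $m$. Apply
Lemma~\ref{ratio}, noting that $|\xi|\le CR^d$.
\end{proof}

\section{Grazing}\label{sec:graze}

Fix an integer $b\ge1$. A subgraph \df{grazes} a set $Y$ of vertices $j$ times
if it has no vertex in $Y$, while at least $j$ vertices of $Y$ lie within
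distance $b$ of it. We show that this has a cost exponential in $j$. The first
proof uses a multi-valued map in the manner of Kesten's pattern theorem
\cite{Kes}. The sites of modification are recognised by otherwise forbidden
intersections; a related device appears in \cite{Hammond}.

\begin{lemma}\label{graze1}
For all $R\ge1$, $Y\subseteq\ZZ^d$ and $j$, the polygons in $B_R$ that graze
$Y$ $j$ times have weight at most $\exp(-cj+CR^{d/2})$.
\end{lemma}

\begin{proof}
Let $K'=K+b+1$. For each such polygon $P$, choose a set $Y_P$ of at least $cj$
vertices of $Y$, each within distance $b$ of $P$, at mutual distances greater
than $4K'$. Let $J\subseteq Y_P$. For each $y\in J$ in turn, delete an edge of
the polygon in $y+B_{b+1}$, and apply Lemma~\ref{join}(i) with
$\Ga=y+B_{b+1}$. This yields a polygon $P_J$ that passes through every vertex
of $J$ and agrees with $P$ off $J^{K'}$.

The vertices of $P_J$ in $Y$ fall into $|J|$ non-empty groups, of diameter at
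most $2K'$ and at mutual distances greater than $2K'$, each containing one
vertex of $J$. Hence $P_J$ determines $|J|$, and it arises from at most
$C^{|J|}$ pairs $(P,J)$. Moreover $\mu^{-|P|}\le C^{|J|}\mu^{-|P_J|}$. For a
small constant $\theta>0$ it follows that
$$
(1+\theta)^{cj}\sum_P\mu^{-|P|}\le\sum_{P,J}\theta^{|J|}\mu^{-|P|}
$$
is at most the weight of all polygons in $B_{R+K'}$. Now use \eqref{allpoly}.
\end{proof}

We need the same bound for a collection of many loops, and we obtain it by
connecting them into one. When $d=3$ it is essential that the connections have
arbitrarily small cost per unit length. They will be made of polygons placed
in vacant regions, an idea used for supercritical walks in \cite{DKY}.

Let $0<\de<\frac1{10}$ and $D\ge1$. The \df{tube} of an edge $e=\{u,u+De_i\}$
of the coarse lattice $D\ZZ^d$ is
$$
W_e=u+\bigl\{x:\de D<x_i<(1-\de)D,\ |x_l|\le\de D\text{ for }l\ne i\bigr\}.
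$$
Different coarse edges have disjoint tubes. A \df{block} for $e$ is a polygon
in $W_e$ that comes within distance $3\de D$ of each endpoint of $e$.

\begin{lemma}\label{block}
If $D$ is large in terms of $\de$, the blocks for $e$ have weight at least
$e^{-C\de D}$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Take $e=\{0,De_1\}$. Since the bridges have infinite weight, there is a finite
family of bridges, of some common span $h$, with weight at least $e^{-\de h}$.
We may take it to be invariant under $x\mapsto(x_1,-x_2,\dots,-x_d)$.
Concatenate $m=\lfloor(1-4\de)D/h\rfloor$ members of this family; different
sequences give different bridges. If the members are chosen independently with
probabilities proportional to their weights, their transverse displacements
are bounded and centred. By Kolmogorov's inequality, for large $D$, the
concatenations that stay within distance $\de D/4$ of the first axis have
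weight at least $\frac12e^{-\de D}$.

Start two such bridges at the points
$\lceil2\de D\rceil e_1\pm\lceil\de D/2\rceil e_2$, and join these points by a
segment. Extend both bridges by one step in direction $e_1$, and join their
new endpoints by a shortest path. This adds at most $C\de D$ edges, and gives
a block from which the two bridges can be recovered.
\end{proof}

\begin{lemma}\label{graze2}
There exists $c>0$, and for each $\eps>0$ there exists $C_\eps$, such that the
following holds. Let $H\subseteq B_R$ be connected, and let $X\subseteq H$ be
a non-empty union of at most $s$ disjoint pairs of vertices, each pair having
diameter at most $b$. For all $Y$ and $j$, the path systems in $B_R$ that have
set of ends $X$ and graze $Y$ $j$ times have weight at most
$$
\exp\bigl(-cj+\eps|H|+C_\eps s+C_\eps R^{d/2}\bigr).
$$
\end{lemma}

\begin{proof}
Let $\de$ be small, take $D\ge\max\{b,1/\de\}$ as in Lemma~\ref{block}, and
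put $g=\de|H|+Ds$. The constants $c,C$ below do not depend on $\de$ or $D$.
Choose a spanning tree $\cT$, in the coarse lattice, of the set of
$u\in D\ZZ^d$ for which $u+[0,D)^d$ meets $H$. Since $H$ is covered by a walk
of length at most $2|H|$, the number $|\cT|$ of vertices of $\cT$ is at most
$C(|H|/D+1)$. Thus $|\cT|\le\de D|\cT|\le Cg$.

Let $F$ be one of the path systems in question. Join the two vertices of each
pair by a shortest path, which we call a \df{tie}. Adding the ties to $F$
gives a multigraph $F^+$ with even degrees. It has at most $s$ components,
each within distance $D$ of a vertex of $\cT$.

Call an edge $e$ of $\cT$ \df{free} if $W_e$ is at distance greater than $b$
from $F$. If $e$ is not free, some vertex of $F$ is within distance $2D$ of
both its endpoints. Deleting the non-free edges divides $\cT$ into
\df{clusters}, which may be single vertices. Declare a cluster and a component
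of $F^+$ adjacent if they have vertices within distance $2D$ of each other.
This defines a connected bipartite graph. Fix a minimal subtree of it
containing all components of $F^+$. No cluster is a leaf of this subtree, so
it contains fewer than $s$ clusters and fewer than $2s$ edges. Let $\cE$ be
the set of coarse edges of these clusters.

Choose a block for every $e\in\cE$, and let $\beta$ be the union of the
blocks. By Lemma~\ref{block}, the possible $\beta$ have weight at least
$e^{-Cg}$. Connect each block to the two endpoints of its coarse edge by
shortest paths. For each edge of the subtree, connect the corresponding
component to a vertex of the corresponding cluster by a shortest path. Call
all these paths \df{links}, and let $\Ga$ be the set of vertices of the ties
and links. Then $|\Ga|\le Cg$, and each component of $\Ga$ contains a vertex
of $X$ or of $\cT$. As $F$ and $\beta$ vary, there are thus at most $e^{Cg}$
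possibilities for $(\Ga,\cE)$.

The multigraph made of $F^+$, $\beta$, and two copies of every link is
connected and has even degrees, and its vertices outside $\Ga$ have degree
two. Apply Lemma~\ref{resolve} to an Euler tour. We obtain a polygon $P$ in
$B_{R+2D+2K}$ that agrees with $F\cup\beta$ off $\Ga^{2K}$. Given
$(\Ga,\cE,P)$, there are at most $e^{Cg}$ possibilities for $(F,\beta)$,
because $\beta$ is the part of $F\cup\beta$ in the tubes of $\cE$. Also
$\mu^{-|F|-|\beta|}\le e^{Cg}\mu^{-|P|}$.

Finally, $P$ avoids the set
$$
Y'=Y\setminus\Bigl(\Ga^{2K}\cup\bigcup_{e\in\cE}W_e\Bigr),
$$
which is determined by $(\Ga,\cE)$. A vertex of $Y\setminus\Ga^{2K+b}$ within
distance $b$ of $F$ belongs to $Y'$ and is within distance $b$ of $P$. So $P$
grazes $Y'$ $j-Cg$ times. Sum over $(F,\beta)$ and use Lemma~\ref{graze1} to
find that the required weight is at most
$$
\exp\bigl(-cj+Cg+C(R+2D+2K)^{d/2}\bigr).
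$$
It remains to choose $\de$ with $C\de\le\eps$.
\end{proof}

\section{Bad boxes}\label{sec:bad}

Let $\kappa=1/(200(2b+1))$ and $\Delta=(2b+1)^d$, and let $r\ge4\Delta/\kappa$
be an integer. A \df{box} is a set $Q=ri+[0,r)^d$ with $i\in\NN^d$. When
speaking of adjacency, or of sets of boxes, we identify $Q$ with its index
$i$.

Let $O$ be a finite set of vertices, and put $O_Q=O\cap Q^{2r}$. A
\df{contact} is a pair of distinct vertices of $O_Q$ at distance at most $b$.
Each vertex belongs to at most $\Delta$ contacts. For $I\subseteq O_Q$, let
$\partial I$ be the set of contacts with exactly one member in $I$, and call
$I$ \df{thin} if $|\partial I|\le3\kappa r$. A \df{decomposition} of $O_Q$ is
a rooted tree of thin sets, with root $O_Q$, in which every leaf has at most
one element and every other set is partitioned by its two or three non-empty
children. The box $Q$ is \df{good} for $O$ if $O_Q$ has a decomposition, and
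\df{bad} otherwise. We apply these terms to a subgraph through its vertex set.

The next lemma is a form of the known fact that a graph drawn in a disc, with
its vertices on the boundary and few crossings per edge, has small tree-width;
see \cite{WT}.

\begin{lemma}\label{chord}
Let $Q$ be bad for $O$. For any linear ordering of $O_Q$, there is a contact
$\{x,y\}$ such that the interval $[x,y]$ of the ordering satisfies
$|\partial[x,y]|>\kappa r$.
\end{lemma}

\begin{proof}
Suppose not. We show that every thin interval $I$ with at least two elements
splits into two or three thin intervals, which gives a decomposition.

Choose $m\in I$ such that at most half the contacts of $\partial I$ meet $I$
before $m$, and at most half meet it after $m$. Let $I_0$ be a maximal
subinterval of $I$ that contains $m$ and is either $\{m\}$ or spanned by a
contact. Then $|\partial I_0|\le\kappa r$. Let $I_-$ and $I_+$ be the parts of
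$I$ before and after $I_0$. By maximality no contact joins $I_-$ to $I_+$,
whence
$$
|\partial I_\pm|\le\tfrac12|\partial I|+|\partial I_0|\le3\kappa r.
$$
This gives the required splitting unless $I_0=I$. In that case split off the
first element of $I$; both parts are thin since
$\kappa r+\Delta\le3\kappa r$.
\end{proof}

\begin{lemma}\label{polybad}
Let $\La\ge1$. There exist $c$, $C$, $r_0$, depending only on $d$, $b$, $\La$,
such that the following holds for $r\ge r_0$. Let $T$ be a non-empty connected
set of boxes contained in $B_R$, and let $S\subseteq T$ satisfy
$|S|\ge|T|/\La$. The polygons in $B_R$ for which every box of $S$ is bad have
weight at most $\exp(-cr|T|+CR^{d/2})$.
\end{lemma}

\begin{proof}
Fix $S'\subseteq S$ of size $s\ge5^{-d}|S|$ such that the sets $Q^{2r}$,
$Q\in S'$, are disjoint. Let $P$ be one of the polygons, and list its vertices
in order around it. For $Q\in S'$, let $\{x_Q,y_Q\}$ be a contact given by
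Lemma~\ref{chord} for this ordering, and let $\alpha_Q$ be the arc of $P$
between $x_Q$ and $y_Q$ in the list.

For $J\subseteq S'$, colour an edge of $P$ red if it lies in an odd number of
the arcs $\alpha_Q$, $Q\in J$, and blue otherwise. The colour changes exactly
at the vertices of $X=\bigcup_{Q\in J}\{x_Q,y_Q\}$. Give every other vertex of
$P$ the colour of its edges. For each $Q\in S'$, at least
$\kappa r-2\Delta\ge\kappa r/2$ contacts of $\partial[x_Q,y_Q]$ contain
neither $x_Q$ nor $y_Q$. Adding $Q$ to $J$, or removing it, changes the colour
of exactly one member of such a contact. By averaging over $J$, we may
therefore choose $J$ so that at least $\kappa rs/4$ of these contacts have
members of different colours.

For this $J$, the red edges and the blue edges form path systems $F_1$ and
$F_2$, each with set of ends $X\ne\varnothing$. If $Y$ is the set of vertices
of $F_2$ outside $X$, then $F_1$ grazes $Y$ $\kappa rs/(4\Delta)$ times.

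There are at most $(5r)^{2ds}$ possibilities for $X$, and each lies in a
connected set $H\subseteq B_R$ with $|H|\le Cr|T|$. Sum over $F_1$, for fixed
$X$ and $F_2$, by Lemma~\ref{graze2}. Then sum over $F_2$ by the same lemma
with $Y=\varnothing$ and $j=0$, and lastly over $X$. The total weight is at
most
$$
\exp\bigl(-crs+C\eps r|T|+2C_\eps s+2ds\log(5r)+2C_\eps R^{d/2}\bigr).
$$
Since $5^{-d}|T|/\La\le s\le|T|$, the claim follows on choosing first $\eps$
small and then $r_0$ large.
\end{proof}

To transfer this estimate to $\PP_n$, we must know that the walk does not
enter a cube too often. A \df{strand} of $w$ is a maximal sub-walk in $B_{2R}$
that meets $B_R$.

\begin{lemma}\label{strands}
Let $\eta>0$. For all large $R$ and all $n$, the $\PP_n$-probability that there
are more than $\eta R^{d-1}$ strands is at most $\exp(-R^{d-1})$.
\end{lemma}

\begin{proof}
On this event there are at least two strands, so each contains a path from
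$\partial B_R$ to $\partial B_{2R}$. These paths are disjoint and
$|B_{2R}|\le(5R)^d$. Hence at least $m=\lceil\eta R^{d-1}/2\rceil$ of them
have length at most $AR$, where $A=2\cdot5^d/\eta$. By
Theorem~\ref{known}(i) and (ii) with $v=1/A$, the paths from $\partial B_R$ to
$\partial B_{2R}$ of length at most $AR$ have weight at most $e^{-c'R}$ for
large $R$, where $c'=c'(\eta)>0$. Apply Lemma~\ref{local} to each disjoint
union of $m$ such paths in $B_{2R}$, with $\Ga$ comprising $\partial B_R$,
$\partial B_{2R}$ and a segment from $0$. The probability is at most
$\exp(-c'Rm+CR^{d-1})$.
\end{proof}

\begin{lemma}\label{peierls}
For each $\La\ge1$ we may choose $r$ so that the following holds for all large
$m$ and all $n\ge1$. Let $E_m$ be the event that there is a connected set $T$
of boxes, with indices in $[0,m)^d$, such that $0\in T$, $|T|\ge m^{d-1}$, and
at least $|T|/\La$ boxes of $T$ are bad for $w$. Then
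$\PP_n(E_m)\le\exp(-m^{d-1})$.
\end{lemma}

\begin{proof}
Let $R=r(m+2)$, so that $Q^{2r}\subseteq B_R$ for all the boxes concerned. Let
$h$ be a positive integer; below, $m$ is large in terms of $r$ and $h$.
Suppose that $w\in E_m$ has at most $R^{d-1}/h^2$ strands, and let $\xi$ be
their union. Then $\xi$ and $w$ have the same vertices in $B_R$. The ends of
$\xi$ lie in $\partial B_{2R}$, apart from $0$ and possibly one other.

The vertices of $\partial B_{2R}$ with at least two coordinates in
$h\ZZ\cup\{\pm2R\}$ form a connected set of size at most $CR^{d-1}/h$. Join
each end in $\partial B_{2R}$ to this set by a path in $\partial B_{2R}$ of
length at most $h$. Join each remaining end to it by a segment parallel to an
axis followed by such a path. We obtain a connected set $\Ga$ that contains
all ends of $\xi$, including $0$, and satisfies $|\Ga|\le CR^{d-1}/h$.

By Lemma~\ref{join}(i), some polygon $P$ in $B_{3R}$ agrees with $\xi$ off
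$\Ga^K$. Within $B_R$ the two differ only near the segments, and this affects
at most $Cm$ boxes. Since $|T|\ge m^2$, some set $S$ of at least $|T|/(2\La)$
boxes of $T$ is bad for $P$.

There are at most $\exp(CR^{d-1}/h)$ possibilities for $\Ga$, and likewise for
$\xi$ given $(\Ga,P)$, and $\mu^{-|\xi|}\le\exp(CR^{d-1}/h)\mu^{-|P|}$. There
are at most $C^t$ pairs $(T,S)$ with $|T|=t$. By Lemmas~\ref{local},
\ref{polybad} and \ref{strands},
$$
\PP_n(E_m)\le e^{-R^{d-1}}+\exp\bigl(CR^{d-1}/h+CR^{d/2}\bigr)
\sum_{t\ge m^{d-1}}C^te^{-crt},
$$
where $c,C$ depend only on $d,b,\La$. Choose $r$ so that the sum is at most
$\exp(-2m^{d-1})$ for every $m$, and then $h$ so that
$CR^{d-1}/h\le m^{d-1}/2$. As $d/2<d-1$, the claim follows.
\end{proof}

\section{Walls}\label{sec:walls}

Fix $a\in\NN$ and set $b=2a+3$. Let $O$ be finite, and let $U\subseteq\NN^d$.
A \df{wall edge} is an edge of $\NN^d$ with exactly one endpoint in $U$. For a
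box $Q$, write $\Omega_Q=Q^r\cap\NN^d$. We prove that a wall lying close to
$O$ cannot be crossed by good boxes.

\begin{lemma}\label{wall}
Suppose that every wall edge has an endpoint in $O^a$. Then no path of boxes
that are good for $O$ joins a box with $\Omega_Q\subseteq U$ to a box with
$\Omega_Q\cap U=\varnothing$.
\end{lemma}

\begin{proof}
We shall give each good box a label in $\ZZ/2\ZZ$, in such a way that adjacent
boxes have the same label and the two kinds of box in the statement have
different labels.

Assign to each wall edge an \df{owner} in $O$, within distance $a+1$ of both
its endpoints. A unit square contains an even number of wall edges, and their
owners are within distance $b$ of each other and of every vertex of the
square. The owners of wall edges in $\Omega_Q$ lie in $O_Q$.

A \df{grid} is a non-empty product $A$ of $d$ subsets of $\NN$. A
\df{potential} for $I\subseteq O$ on $A$ is a function $f:A\to\ZZ/2\ZZ$ such
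that, whenever $x,y\in A$ differ in one coordinate, $f(x)+f(y)$ is the parity
of the number of wall edges with owner in $I$ on the segment from $x$ to $y$.
Potentials restrict to smaller grids, and add over disjoint sets $I$. Two
potentials for the same set on the same grid differ by a constant.

Let $Q$ be good, and fix a decomposition of $O_Q$. For a set $I$ of the
decomposition, mark the members of the contacts in $\partial I$; if $I$ is a
leaf, mark also its element, if any. Let $A_I$ be the set of $x\in\Omega_Q$
such that $|x_i-v_i|>b$ for every $i$ and every marked $v$. In each coordinate
this excludes at most $(6\kappa r+1)(2b+1)\le r/20$ values. Consequently, all
the intersections of grids used below are non-empty.

Consider an axis-parallel two-dimensional rectangle with corners in $A_I$.
Since $d\ge3$, some coordinate is constant on it, so the whole rectangle is at
distance greater than $b$ from every marked vertex. In each of its unit
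squares, therefore, either all wall edges have owners in $I$ or none does. Its
perimeter thus contains an even number of wall edges with owners in $I$. Such
rectangles generate all cycles of the grid, so $I$ has a potential on $A_I$.
If $I$ is a leaf then $0$ is a potential, since the segments of the grid are
at distance greater than $b$ from $I$.

Define potentials $f_I$ on $A_I$ recursively. For a leaf, put $f_I=0$. If $I$
has children $I_\alpha$, let $f_I$ be the potential that equals
$\sum_\alpha f_{I_\alpha}$ on the intersection of their domains. The indicator
function $1_U$ is a potential for the root, so
$$
f_{O_Q}=1_U+\lambda(Q)
$$
for a constant $\lambda(Q)$, which is the label of $Q$. If $\Omega_Q$ contains
no wall edge then every $f_I$ vanishes. Hence $\lambda(Q)=1$ when
$\Omega_Q\subseteq U$, and $\lambda(Q)=0$ when $\Omega_Q\cap U=\varnothing$.

Let $Q'$ be a good box adjacent to $Q$. Write $J$ for a set of its
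decomposition, and $A'_J$, $f'_J$ for the corresponding grid and potential.
Note that $Q\subseteq\Omega_Q\cap\Omega_{Q'}$. By the argument above,
$I\cap J$ has a potential on $Q\cap A_I\cap A'_J$, and $0$ is such a potential
if either $I$ or $J$ is a leaf. For fixed $J$, define potentials $g_{I,J}$ for
$I\cap J$ on these grids by the same recursion in $I$ as before. We claim
that, wherever all terms are defined,
\begin{align}
g_{I,J}&=f_I&&\text{if $J$ is the root,}\label{g1}\\
g_{I,J}&=0&&\text{if $J$ is a leaf,}\label{g2}\\
g_{I,J}&=\textstyle\sum_\beta g_{I,J_\beta}
&&\text{if $J$ has children $J_\beta$.}\label{g3}
\end{align}
These are trivial when $I$ is a leaf. In general, both sides of each identity
are potentials for $I\cap J$, so it suffices to check it at one point. Choose
a point of $Q$ lying in the grids of $I$, $J$ and all their children, at most
eight grids in total. At this point the identity for $I$ is the sum of the
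identities for the children of $I$, and the claim follows by induction.

Now take $I=O_Q$. By \eqref{g2}, \eqref{g3} and a similar induction on $J$, we
have $g_{I,J}=f'_J$ for all $J$. With \eqref{g1}, this shows that $f_{O_Q}$
and $f'_{O_{Q'}}$ agree at some point. Therefore $\lambda(Q)=\lambda(Q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{escape}]
Let $O$ be the vertex set of $w$, and suppose that the required infinite SAW
does not exist. Let $U$ be the union of $[0,L]^d$ and the components of
$\NN^d\setminus O^a$ that meet it. Then $U$ is finite, and every wall edge has
an endpoint in $O^a$. Put $\ell=\lfloor L/r\rfloor-1$, and assume $\ell\ge1$.
We will show that $E_m$ occurs for some $m>\ell$, for a value of $\La$
depending only on $d$. With $r$ chosen as in Lemma~\ref{peierls}, the
probability of this is at most $\sum_{m>\ell}\exp(-m^{d-1})$ for large $L$,
which proves the theorem.

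All but finitely many boxes are good and satisfy
$\Omega_Q\cap U=\varnothing$. Let $\cV\subseteq\NN^d$ be the unique infinite
component of good boxes. By Lemma~\ref{wall} it contains no index in
$[0,\ell)^d$. Let $\cU$ be the component of $\NN^d\setminus\cV$ containing
$[0,\ell)^d$. Then $\cU$ is finite, and $\NN^d\setminus\cU$ is connected. Let
$S$ be the set of boxes of $\cU$ having a neighbour in $\NN^d\setminus\cU$.
Such a neighbour lies in $\cV$, so every box of $S$ is bad.

The set $S$ is $*$-connected, that is, connected by steps of length $1$ in the
supremum norm. We recall the argument from \cite{Tim}. Otherwise, the edges
leaving $\cU$ would fall into two non-empty classes with no unit square
meeting both. Each class would meet every unit square, and hence every cycle
of $\NN^d$, in an even number of edges. But $\cU$ and its complement are
connected, so some cycle contains exactly one edge of each class.

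Let $m$ be the least positive integer with $|\cU\cap[0,m)^d|\le m^d/2$. Then
$m>\ell$, and $|\cU\cap[0,m)^d|>(m-1)^d/2$. By the isoperimetric inequality
for a cube, the set $S_m=S\cap[0,m)^d$ has at least $cm^{d-1}$ elements, with
$c=c(d)$. Either $S_m=S$, or every $*$-component of $S_m$ meets a face of
$[0,m)^d$. Let $T$ consist of the indices of $[0,m)^d$ within distance $1$ of
$S_m$, all faces of this cube, and one segment from $S_m$ to a face. Then $T$
is connected, $0\in T$, and $m^{d-1}\le|T|\le\La|S_m|$ for some
$\La=\La(d)$. Thus $E_m$ occurs.
\end{proof}

\section{Extensions}\label{sec:ext}

Theorem~\ref{escape} provides routes to infinity that start near the two ends
of the walk. It remains to move the ends onto these routes.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Reversal shows that $\siF_n=\siB_n$, and only the first inequality needs
proof. Since $\siFB_n\ge1$, we may suppose $n$ large. Apply
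Theorem~\ref{escape} with $a=K+1$, and fix an integer $L$ for which the
probability of failure is at most $2^{-d-3}$. Put $L'=L+K+1$. By reflection
and reversal, the theorem applies to each of the $2^d$ orthants with apex
$w_0$, and to each of those with apex $w_n$. By Theorem~\ref{known}(iii), at
least $\si_n/2$ walks satisfy its conclusion in all these orthants and have
$\|w_n\|>2L'$.

Let $w$ be such a walk, and suppose for definiteness that $w_n$ has first
coordinate $h>2L'$. There are infinite SAWs $\gamma$ in $\{x_1\le0\}$ and
$\gamma'$ in $\{x_1\ge h\}$, starting in $B_L$ and $w_n+B_L$ respectively, at
distance greater than $K+1$ from $w$.

Let $z$ be the vertex of $\gamma$ that follows its last visit to $B_{L+K}$.
Take a shortest path $\tau$ from $z$ to $B_L$ whose first step enters
$B_{L+K}$. It stays within distance $K+1$ of $z$, and so avoids $w$. Add an
auxiliary edge between $z$ and $w_n$. Together with $w$ and $\tau$, this forms
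a path with both ends in $B_L$. Apply Lemma~\ref{join}(i) with $\Ga=B_L$, and
then remove the auxiliary edge. We obtain a SAW from $z$ to $w_n$ that agrees
with $w$ off $B_{L'}$, and whose vertices lie in $w\cup B_{L+K}\cup\{z\}$.

Do the same at the other end, using $\gamma'$; the cube $w_n+B_{L'}$ is
disjoint from $B_{L'}$. The result is a SAW $\widehat w$ from $z$ to a vertex
$z'$ of $\gamma'$. The parts of $\gamma$ after $z$ and of $\gamma'$ after $z'$
avoid $\widehat w$ and each other, so $\widehat w$ is doubly extendable.

The walks $w$ and $\widehat w$ differ only within a bounded distance of their
endpoints. Hence the map $w\mapsto\widehat w-z$ is at most $C$-to-one, and it
changes length by at most some constant $N$. Therefore
$$
\si_n\le C\sum_{|m-n|\le N}\siFB_m.
$$
Initial segments of doubly extendable SAWs are doubly extendable, so
$\siFB_m\le(2d)^{m-n}\siFB_n$ for $m\ge n$. Using Lemma~\ref{ratio}, and the
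last display with $n+N$ in place of $n$, we conclude that
\[
\si_n\le C\si_{n+N}\le C\sum_{m=n}^{n+2N}\siFB_m\le C\siFB_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take the ladder with vertex set $\ZZ\times\{-1,1\}$, with an edge directed
from each $(x,s)$ to $(x+s,s)$, and a `rung' directed from each $(x,s)$ to
$(x,-s)$. It is strongly connected. Translations and the map
$(x,s)\mapsto(-x,-s)$ show that it is transitive.

There are $n+1$ SAWs of length $n$ from $(0,1)$ that use at most one rung. Any
other SAW from $(0,1)$ begins with $i\ge0$ steps to the right, a rung, $j$
steps to the left, a second rung, and $k\ge0$ steps to the right. Such a walk
is self-avoiding exactly when $j>i+k$. It visits $(x,-1)$ for all
$i-j\le x\le i$, so no third rung can follow. Counting the triples with
$i+j+k=n-2$ and $j>i+k$ gives $\si_n\sim n^2/8$.

For a walk with two rungs, any extension forwards or backwards is confined to
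the finite set $\{(x,1):i-j+k<x<0\}$. Therefore each of $\siF_n$, $\siB_n$,
$\siFB_n$ is at most $n+1$.
\end{proof}

\noindent
{\bf Remarks.}
The ladder has $\mu=1$. Replacing each edge by two parallel edges, as is
permitted in \cite{GHP}, multiplies all four counts by $2^n$ and gives an
example with $\mu=2$.

Our method does not extend to $\ZZ^2$. In the plane, a single contact between
distant parts of the walk can enclose a large region, so one should not expect
the cost of enclosure to be of surface order as in Theorem~\ref{escape}.

\begin{thebibliography}{99}

\bibitem{APPP}
E.~Arik\"ok, C.~Panagiotis, N.~Pischke, and T.~Powell, \emph{Quantitative
sub-ballisticity of self-avoiding walk on $\ZZ^d$}, (2026), arXiv:2610.40520.

\bibitem{CR}
Y.-b. Chan and A.~Rechnitzer, \emph{A Monte Carlo study of non-trapped
self-avoiding walks}, J. Phys. A \textbf{45} (2012), 405004.

\bibitem{DGHM20}
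H.~Duminil-Copin, S.~Ganguly, A.~Hammond, and I.~Manolescu, \emph{Bounding the
number of self-avoiding walks: Hammersley--Welsh with polygon insertion}, Ann.
Probab. \textbf{48} (2020), 1644--1692.

\bibitem{DGHM16}
H.~Duminil-Copin, A.~Glazman, A.~Hammond, and I.~Manolescu, \emph{On the
probability that self-avoiding walk ends at a given point}, Ann. Probab.
\textbf{44} (2016), 955--983.

\bibitem{DH}
H.~Duminil-Copin and A.~Hammond, \emph{Self-avoiding walk is sub-ballistic},
Comm. Math. Phys. \textbf{324} (2013), 401--423.

\bibitem{DKY}
H.~Duminil-Copin, G.~Kozma, and A.~Yadin, \emph{Supercritical self-avoiding
walks are space-filling}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{50} (2014), 315--326.

\bibitem{GHP}
G.~R. Grimmett, A.~E. Holroyd, and Y.~Peres, \emph{Extendable self-avoiding
walks}, Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 61--75.

\bibitem{Ham}
J.~M. Hammersley, \emph{Percolation processes II. The connective constant},
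Proc. Cambridge Philos. Soc. \textbf{53} (1957), 642--645.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{Further results on the rate of
convergence to the connective constant of the hypercubical lattice}, Quart. J.
Math. Oxford \textbf{13} (1962), 108--110.

\bibitem{Hammond}
A.~Hammond, \emph{On self-avoiding polygons and walks: counting, joining and
closing}, (2015), arXiv:1504.05286.

\bibitem{HS}
T.~Hara and G.~Slade, \emph{Self-avoiding walk in five or more dimensions. I.
The critical behaviour}, Comm. Math. Phys. \textbf{147} (1992), 101--136.

\bibitem{Hut18}
T.~Hutchcroft, \emph{The Hammersley--Welsh bound for self-avoiding walk
revisited}, Electron. Commun. Probab. \textbf{23} (2018), paper no.~5.

\bibitem{Hut19}
T.~Hutchcroft, \emph{Self-avoiding walk on nonunimodular transitive graphs},
Ann. Probab. \textbf{47} (2019), 2801--2829.

\bibitem{Kes}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys.
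\textbf{4} (1963), 960--969.

\bibitem{LLP}
F.~Lehner, C.~Lindorfer, and C.~Panagiotis, \emph{Self-avoiding walk is
ballistic on graphs with more than one end}, (2024), arXiv:2403.13121.

\bibitem{Lu}
Z.~Lu, \emph{A power improvement of the Hammersley--Welsh bound for
square-lattice self-avoiding walks}, (2026), arXiv:2612.12470.

\bibitem{Mad}
N.~Madras, \emph{End patterns of self-avoiding walks}, J. Statist. Phys.
\textbf{53} (1988), 689--701.

\bibitem{MS}
N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, Boston,
1993.

\bibitem{Tim}
\'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math.
Soc. \textbf{141} (2013), 475--480.

\bibitem{WT}
D.~R. Wood and J.~A. Telle, \emph{Planar decompositions and the crossing number
of graphs with an excluded minor}, New York J. Math. \textbf{13} (2007),
117--146.

\end{thebibliography}

\end{document}
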